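\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bo}{{\bf 0}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Tame balls and Brieskorn singularities]{Tame balls and the inner
geometry of Brieskorn singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birbrair, Fernandes, Grandjean and O'Shea showed that, for fixed $n>1$, no two
of the singularities $z_1^2+\dots+z_n^2=w^k$, $k>1$, are subanalytically
bi-Lipschitz homeomorphic for the inner metric. As a consequence, one
topological type can carry infinitely many inner geometries. We give a short
proof of their theorem from the inverse function theorem and the fact that a
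sphere is not contractible. It applies to all bi-Lipschitz homeomorphisms,
subanalytic or not.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{inner metric} of a complex algebraic set measures distances by the
lengths of paths that stay in the set. Near a singular point it carries more
information than the topology. A surface germ need not be bi-Lipschitz
homeomorphic to the cone over its link \cite{BF}, and homeomorphic surface germs
can have different inner geometries \cite{BFN}. For normal surfaces these
geometries are classified in \cite{BNP}.

The basic examples in arbitrary dimension are the Brieskorn hypersurfaces
$$X_k^n=\{(z,w)\in\C^n\times\C \ : \ z_1^2+\dots+z_n^2=w^k\}.$$
Birbrair, Fernandes, Grandjean and O'Shea \cite[Theorem 3.2]{BFGO} proved that
for $n>1$ and $k>l>1$ there is no subanalytic bi-Lipschitz homeomorphism
$f\colon X_k^n\to X_l^n$. They first develop the notion of a choking horn, using
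pancake decompositions, and show that cones contain no such horn. They then find
one in $X_k^n$ and treat two cases, according to the tangent direction of its
image under $f$. One case is reduced to cones, and the other is handled by a
weighted rescaling.

Three other arguments are closely related. For $n=2$ the theorem follows from
\cite[Theorem 3]{BFN}. That proof rescales a loop which is essential in the link,
and for $n>2$ there is no such loop. Neumann's appendix to \cite{BFGO} uses the
theory of separating sets to obtain infinitely many inner geometries with one
topological type, in a different family. Kerner and Mendes \cite{KM} obtain many
more families from a general subanalytic theory of fast cycles and their
vanishing rates.

This note asks how little is needed to distinguish $X_k^n$ from $X_l^n$. Our
answer is that it suffices to look at the gradient of the equation of the target.
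At distance about $t$ from the origin, $X_k^n$ contains a sphere of radius
$t^{k/2}$ which cannot be contracted nearby (Proposition \ref{prop:not-tame}).
Any hypersurface, however, looks like a disc up to a scale comparable to the
gradient of its equation (Lemma \ref{lem:gradient}). So $f$ must send the sphere
to a place where the gradient is $O(t^{k/2})$. In $X_l^n$ all such places are at
distance $o(t)$ from the origin, which is too close for a bi-Lipschitz map
(Theorem \ref{thm:main}). The argument has a single case, and it uses neither
subanalytic geometry nor tangent cones.

The sphere is the one used in \cite{BFGO}, and so is the classical device of
detecting it by taking real parts. That paper also writes $X_l^n$ as a Lipschitz
graph, on cones that avoid the $w$-axis. Lemma \ref{lem:gradient} is the textbook
inverse function theorem with its constants recorded; estimates of this kind are
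familiar from Federer's notion of reach \cite{Fe}. Definition \ref{def:tame} is a
single-scale variant of linear local contractibility, a standard condition in
bi-Lipschitz geometry (see \cite{Se}). The size of the gradient was used in
\cite{HP} for the different problem of bi-Lipschitz equivalence of functions.
What we add is the observation that the gradient estimate alone locates the image
of the sphere, and so replaces both the general theory and the two cases.

\medskip
\noindent Notes: 1- Algebraic sets and cones carry their inner metric $d$, and
$B(q,r)$ is the open ball for this metric. The Euclidean norm is written
$|\cdot|$, so that $|x-y|\leq d(x,y)$.
\\
2- Subsets carry the restricted metric. Using only paths inside an open subset
gives the same distances near any of its points, so this choice does not affect
germs.

\section{Elementary properties of tame balls}

\begin{definition}\label{def:tame}
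A ball $B(q,r)$ of a metric space is \emph{tame} if there is a contractible
subset $D$ such that
$$B(q,r)\subset D\subset B(q,2r).$$
\end{definition}

A ball in a hypersurface is tame when it is small compared to the gradient at its
centre.

\begin{lemma}\label{lem:gradient}
Let $F$ be a polynomial on $\C^N$, let $q$ be a point of $Y=\{F=0\}$, and let
$M,r>0$. Suppose that $dF$ is $M$-Lipschitz on $K=\{x\in\C^N : |x-q|\leq 2r\}$
and that
$$|dF(q)|\geq 4Mr.$$
Then the ball $B(q,r)$ of $Y$ is tame.
\end{lemma}

\begin{proof}
After a translation and a unitary change of coordinates we have $q=\bo$ and
$dF(\bo)=g\,dx_N$ with $g\geq 4Mr$. Put
$$\Phi(x)=(x_1,\dots,x_{N-1},F(x)/g).$$
On $K$ we have $\|d\Phi(x)-{\rm Id}\|=|dF(x)-dF(\bo)|/g\leq\frac12$. Thus
$x-\Phi(x)$ is $\frac12$-Lipschitz on $K$ and vanishes at $\bo$. For $|y|<r$ the
map $x\mapsto y+x-\Phi(x)$ is therefore a contraction of $K$ into itself. Its
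fixed point $\Psi(y)$ is the unique solution in $K$ of $\Phi(x)=y$. Since
$|\Phi(x)-\Phi(x')|\geq\frac12|x-x'|$ on $K$, the map $\Psi$ is $2$-Lipschitz.

Let $\Delta=\{y : |y|<r,\ y_N=0\}$ and $D=\Psi(\Delta)\subset Y$. The map $\Psi$
sends each segment of $\Delta$ to a path in $Y$ at most twice as long, and its
inverse on $D$ is the orthogonal projection. Hence $D$ is homeomorphic to the
convex set $\Delta$, and $D\subset B(\bo,2r)$. Finally, if $x\in B(\bo,r)$ then
$|x|<r$ and $F(x)=0$. So $\Phi(x)\in\Delta$ and $x=\Psi(\Phi(x))\in D$.
\end{proof}

\section{The Brieskorn hypersurfaces $X_k^n$}

Write $F_k(z,w)=z_1^2+\dots+z_n^2-w^k$. A point $(z,w)$ of $X_k^n=\{F_k=0\}$ is
joined to the origin within $X_k^n$ by the path $(s^kz,s^2w)$, $0\leq s\leq 1$.
Therefore
\begin{equation}\label{eq:origin}
|w|\leq d(\bo,(z,w))\leq |z|+|w|.
\end{equation}
As $X_k^n\setminus\{\bo\}$ is a submanifold, it follows that $d$ induces the
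usual topology.

For $t>0$ consider the round sphere
$$S_t=\{(t^{k/2}u,t) \ : \ u\in\R^n,\ |u|=1\}\subset X_k^n$$
and its point $p_t=(t^{k/2},0,\dots,0,t)$. These spheres obstruct tameness in
every bi-Lipschitz copy of $X_k^n$.

\begin{proposition}\label{prop:not-tame}
Let $n>1$ and $k>2$. Let $f$ be a homeomorphism from an open neighbourhood $V$ of
$\bo$ in $X_k^n$ onto an open subset of a metric space, such that $f$ and
$f^{-1}$ are $\lambda$-Lipschitz. Put $q_t=f(p_t)$ and $r_t=4\lambda t^{k/2}$.
Then for all small $t>0$ the ball $B(q_t,r_t)$ is not tame.
\end{proposition}

\begin{proof}
We first retract $U=X_k^n\cap\{{\rm Re}\,w>0\}$ onto $S_t$. For $(z,w)\in U$,
take the principal branch of $w^{k/2}$ and write $z/w^{k/2}=a+ib$ with
$a,b\in\R^n$. The real part of the equation $\sum_j(a_j+ib_j)^2=1$ is
$|a|^2-|b|^2=1$. So $a\neq0$, and
$$\rho(z,w)=\bigl(t^{k/2}a/|a|,\ t\bigr)$$
is a continuous map $U\to S_t$ which is the identity on $S_t$.

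Since $q_t\to f(\bo)$ and $k>2$, for all small $t$ we have
$$S_t\subset V,\qquad B(q_t,2r_t)\subset f(V),\qquad 2\lambda r_t\leq t.$$
Suppose that for such a $t$ there is a contractible set $D$ with
$B(q_t,r_t)\subset D\subset B(q_t,2r_t)$. As $n>1$, each point of $S_t$ is joined
to $p_t$ by an arc in $S_t$ of length at most $\pi t^{k/2}$. Thus
$f(S_t)\subset B(q_t,r_t)$, and
$$S_t\subset f^{-1}(D)\subset B(p_t,2\lambda r_t)\subset B(p_t,t)\subset U,$$
where the last inclusion holds because $|w-t|<t$ on $B(p_t,t)$. Now $\rho$
retracts the contractible set $f^{-1}(D)$ onto $S_t$. This makes the sphere $S_t$
contractible, which is false.
\end{proof}

We can now state the main result. It contains \cite[Theorem 3.2]{BFGO}, both for
the germs at $\bo$ and for the affine hypersurfaces.

\begin{theorem}\label{thm:main}
Let $n>1$ and $k>l>1$. There is no bi-Lipschitz homeomorphism from an open
neighbourhood of $\bo$ in $X_k^n$ onto an open subset of $X_l^n$.
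\end{theorem}

We record its principal consequence, \cite[Theorem 3.3]{BFGO}, ahead of the proof.
The deduction is the same as in that paper.

\begin{theorem}\label{thm:infinite}
Let $n>1$ be odd. The germs $(X_k^n,\bo)$, $k=3,5,7,\dots$, are all homeomorphic
to $(\R^{2n},\bo)$, and no two of them are bi-Lipschitz homeomorphic.
\end{theorem}

\begin{proof}
For odd $n,k\geq3$ the link of $X_k^n$ is homeomorphic to the sphere of dimension
$2n-1$, by Brieskorn \cite{Br}. An isolated singularity is homeomorphic to the
cone over its link \cite[Theorem 2.10]{Mi}. This gives the first assertion, and
Theorem \ref{thm:main} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be such a homeomorphism. Take $\lambda$, $r_t$ and $q_t=(z(t),w(t))$ as in
Proposition \ref{prop:not-tame}, and let $M>0$ be a Lipschitz constant for $dF_l$
on the Euclidean unit ball centred at $f(\bo)$. For small $t$ the ball
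$B(q_t,r_t)$ is not tame, so Lemma \ref{lem:gradient} gives
$$2|z(t)|\leq|dF_l(q_t)|<4Mr_t=O(t^{k/2}).$$
The equation of $X_l^n$ then gives $|w(t)|^l\leq|z(t)|^2=O(t^k)$. Since
$k>l\geq2$, we get from \eqref{eq:origin}
$$d(\bo,q_t)\leq|z(t)|+|w(t)|=O(t^{k/l})=o(t) \quad\mbox{as } t\to0.$$
In particular $f(\bo)=\lim q_t=\bo$. But then
$$t\leq d(\bo,p_t)\leq\lambda\,d(\bo,q_t)=o(t),$$
a contradiction.
\end{proof}

\section{Further comments}

The other conclusions of \cite{BFGO} about $X_k^n$, for $n>1$ and $k>2$, also
follow quickly. We neither use nor reprove the general statement that subanalytic
cones have no choking horns \cite[Theorem 2.6]{BFGO}.

First, the real horn $\{\bo\}\cup\bigcup_{t>0}S_t$ chokes $X_k^n$
\cite[Theorem 3.1]{BFGO}. This means that any chain in the link of $X_k^n$ of
small radius $\tau$, bounded by the corresponding link of the horn, has diameter
at least a fixed multiple of $\tau$. The link of the horn of radius
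$\tau=(t^2+t^k)^{1/2}$ is $S_t$, and the retraction $\rho$ shows that $S_t$ is not
a boundary in $U$. So a chain in $X_k^n$ bounded by $S_t$ meets both $\{w=t\}$ and
$\{{\rm Re}\,w\leq0\}$. For $t\leq1$ its diameter is thus at least
$t\geq\tau/\sqrt2$.

Second, $(X_k^n,\bo)$ is not bi-Lipschitz homeomorphic to the germ at the vertex
of the cone $Y=\{sx : x\in L,\ s\geq0\}$ over its link $L$. Indeed, $L$ is a
compact subset of the Riemannian manifold $Y\setminus\{\bo\}$, so the injectivity
radius has a positive lower bound on $L$. Applying homotheties, we find
$0<\delta<1$ such that $B(q,r)$ is contractible, hence tame, whenever $q\in Y$ and
$0<r\leq\delta|q|$. A bi-Lipschitz homeomorphism of germs would give
$|q_t|=d(\bo,q_t)\geq t/\lambda$, while $r_t=o(t)$. This contradicts Proposition
\ref{prop:not-tame}.

Finally, the authors of \cite{BFGO} point out how much their method relies on the
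$\C^*$-action. Here the action only supplies the path used in \eqref{eq:origin}.
Lemma \ref{lem:gradient} and Proposition \ref{prop:not-tame} show that
$|dF(f(p_t))|=O(t^{k/2})$ for any bi-Lipschitz homeomorphism $f$ from
$(X_k^n,\bo)$ onto a germ of $\{F=0\}$, whether or not the polynomial $F$ is
weighted homogeneous.

\end{document}
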